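# Limit shadowing is generic on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed smooth manifold of dimension at least two, a generic homeomorphism and a generic volume-preserving homeomorphism have the limit shadowing property. On every compact smooth manifold, a generic continuous map and a generic volume-preserving continuous map have the stronger s-limit shadowing property. A generic volume-preserving homeomorphism does not.

## 1. Introduction

A sequence $\xi=(\xi_t)_{t\ge0}$ is a *$\delta$-pseudo-orbit* of $f$ if $\operatorname{dist}(f\xi_t,\xi_{t+1})<\delta$ for all $t$. It is an *asymptotic pseudo-orbit* if these errors tend to $0$. A point $z$ *$\varepsilon$-traces* $\xi$ if $\operatorname{dist}(f^tz,\xi_t)<\varepsilon$ for all $t$, and *limit traces* $\xi$ if these distances tend to $0$. The map $f$ has

- *shadowing* if for each $\varepsilon$ there is $\delta$ such that every $\delta$-pseudo-orbit is $\varepsilon$-traced;
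- *limit shadowing* [ENP] if every asymptotic pseudo-orbit is limit traced;
- *s-limit shadowing* if it has shadowing and $\delta$ can be chosen so that every asymptotic $\delta$-pseudo-orbit is $\varepsilon$-traced and limit traced by a single point.

The third property implies the other two [BGO]. Shadowing does not imply limit shadowing [GOP].

Let $M$ be a compact connected smooth manifold of dimension $d$. Let $\mu$ be a *good* probability measure: non-atomic, of full support, and zero on $\partial M$. Write $H(M)$ and $C(M)$ for the homeomorphisms and the continuous self-maps of $M$, with the uniform topology. Write $H_\mu(M)$ and $C_\mu(M)$ for those that preserve $\mu$.

**Previous results.** Shadowing is generic in $H(M)$ (Pilyugin–Plamenevskaya [PP]), in $C(M)$ (Kościelniak–Mazur–Oprocha–Pilarczyk [KMOP]), and in $H_\mu(M)$ for $d\ge2$ (Guihéneuf–Lefeuvre [GL]).

To my knowledge, the circle is the only manifold on which limit shadowing was known to be generic. For $H(S^1)$ this follows from work of Pilyugin [P]. For $C(S^1)$ and $C_\mu(S^1)$, Bobok, Činč, Oprocha and Troubetzkoy [BCOT] proved that s-limit shadowing is generic, and they asked whether this holds in $C_\mu([0,1])$.

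In general dimension, Mazur and Oprocha [MO] proved that s-limit shadowing is dense in $C(M)$. They asked whether it is generic wherever shadowing is. Kawaguchi [K] showed that on a closed manifold it fails generically in $H(M)$.

**New results.** The main result is the first of the following three.

**Theorem A.** *If $M$ is closed and $d\ge2$, then limit shadowing is generic in $H(M)$ and in $H_\mu(M)$.*

**Theorem B.** *If $d\ge1$, with or without boundary, then s-limit shadowing is generic in $C(M)$ and in $C_\mu(M)$.*

**Theorem C.** *If $M$ is closed and $d\ge2$, then a generic element of $H_\mu(M)$ does not have s-limit shadowing.*

Theorem B answers the question of [BCOT], and that of [MO] for maps of smooth manifolds. Together with [K], the theorems decide both properties in all four spaces when $M$ is closed and $d\ge2$:

| A generic element of | $H(M)$ | $H_\mu(M)$ | $C(M)$ | $C_\mu(M)$ |
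|---|---|---|---|---|
| has limit shadowing | yes | yes | yes | yes |
| has s-limit shadowing | no [K] | no | yes | yes |

A nonempty compact invariant set is *internally chain transitive* (ICT) if, for every $\delta$, any two of its points are joined by a finite $\delta$-pseudo-orbit inside it. The ICT sets are exactly the limit sets of asymptotic pseudo-orbits [HSZ]. As in [BGOR], we obtain the following.

**Corollary.** *For a generic map in any of the spaces of Theorems A and B, the $\omega$-limit sets of points are exactly the ICT sets.*

**Method.** To limit trace a pseudo-orbit we switch infinitely often from a coarse tracing mechanism to a finer one, as in [BCOT]. Non-invertible maps allow this because small sets can be made to cover large open sets.

For homeomorphisms we use instead sets of tracing points that separate a box like a wall. We must force such a wall to cut the stable curves of every finer mechanism. We perturb the map so that walls lie above and below a region called the trap, and so that no stable curve can leave the trap sideways. Pseudo-orbits that avoid the traps are handled by an order argument.

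The handle filtration below comes from Smale [S] and [PP]. The covering relations are a version of those in [GL].

## 2. Standard tools

**(OU)** Two good measures of equal mass on a compact connected manifold are related by a homeomorphism fixing the boundary pointwise. If $d\ge2$, ergodicity is generic in $H_\mu(M)$. See [OU, AP].

We may therefore assume that $\mu$ is a smooth volume. We fix a Riemannian metric and the PL structure of a smooth triangulation.

**(D)** Let $U\subset\mathbb R^d$ be open and connected, with $d\ge2$. Take two finite families of disjoint embeddings of a cube into $U$, each extending to an embedding of a neighbourhood of the cube. If corresponding embeddings have the same orientation, a compactly supported homeomorphism of $U$ carries the first family to the second. This is the disc theorem, a consequence of the annulus theorem [Ki, Q1]. If the prescribed maps preserve volume and the boundaries are null, the homeomorphism can be made volume-preserving by (OU).

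**(GP)** Let $M$ be closed, let $f\in H(M)$, and let $X,Y$ be subpolyhedra with $\dim X+\dim Y<d$. There are homeomorphisms $h$ arbitrarily close to the identity with $hf(X)\cap Y=\emptyset$. See [E], and also [Q2].

**(P)** Let $M$ be closed and $d\ge2$. Suppose that $p_1,\dots,p_n$ are distinct, $q_1,\dots,q_n$ are distinct, and $\operatorname{dist}(p_i,q_i)<\delta$, with $\delta$ small. Then a homeomorphism within $2\pi\delta$ of the identity sends each $p_i$ to $q_i$ [NS].

## 3. A criterion for limit tracing

In §§3–5, $M$ is closed, $d\ge2$, and $f$ is a homeomorphism.

### 3.1 Covering systems

A *frame* is a subset $H\subset M$ identified with $[-12,12]^d$ by a homeomorphism. Its coordinates are $(x,y)\in\mathbb R^{d-1}\times\mathbb R$, and $|\cdot|$ is the maximum norm. The *width* of a subset of $H$ is the diameter of its $x$-projection. A frame contains

$$\text{the box }\{|x|\le11,\ |y|\le11\},\quad \text{the column }\{|x|\le10,\ |y|\le11\},\quad\text{the trap }\{|x|<9,\ |y|<9\}.$$

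In a frame $H_a$ these are denoted $B_a$, $C_a$ and $R_a$. A *slab* is a set $\{|x|\le10\}\times J$, where $J$ is a nondegenerate compact interval in $(9,11)$ (an *upper* slab) or in $(-11,-9)$ (a *lower* slab).

A *covering system* for $f$ consists of finitely many disjoint frames and finitely many disjoint slabs in them. Each slab $P$ must have a *source* $a$. This means that
$$f^{-1}(P)\subset H_a\cap\{|x|<1,\ |y|<12\},$$
and that $f^{-1}$ sends one horizontal face of $P$ into $\{y>11\}$ and the other into $\{y<-11\}$. The *sign* of $P$ is $+1$ if its top face goes into $\{y>11\}$, and $-1$ otherwise.

Write $a\to b$ if $H_b$ contains an upper and a lower slab with source $a$. A *word* is a sequence of slabs $(P_1,\dots,P_m)$ in which each $P_i$ lies in the source frame of $P_{i+1}$.

A *crossing* of a column is a path in it joining its bottom and top. A compact set *blocks* the column if it meets every crossing. The definition of a source gives the following at once.

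**Lemma 1.** *Let $P\subset C_b$ be a slab with source $a$. Every path in $C_b$ meeting both horizontal faces of $P$ has a subpath in $P$ whose preimage is a crossing of $C_a$. Consequently:*

1. *If $T$ blocks $C_a$, then $f(T)$ meets every such path. In particular it blocks $C_b$.*
2. *Given a word $(P_1,\dots,P_m)$, every crossing of the column containing $P_m$ has a point $z$ with $f^{-j}z\in P_{m-j}$ for $0\le j<m$, and with $f^{-m}z$ in the source column of $P_1$.*

We use two kinds of covering system.

A *global system* has one frame $H_a$ in the interior of each $d$-simplex $\Delta_a$ of a triangulation, and $a\to b$ whenever $f(\Delta_a)\cap\Delta_b\ne\emptyset$. Its *mesh* is the largest diameter of a simplex.

For the second kind, put $B=\bigcup B_a$ and $B^*=B\cap f^{-1}B\cap f^{-2}B$. A *trap system* is a covering system satisfying:

- **(T1)** $f(B^*)\subset\operatorname{int}B$.
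- **(T2)** If $z\in B^*\cap B_a$ and $fz\in B_b$, then $a\to b$.
- **(T3)** Let $z\in B^*$. If $|x(z)|\ge1$, then $fz$ lies in a trap. If $|x(fz)|\le1$, then $fz$ lies in a trap or in the interior of a slab.
- **(T4)** If a continuum $K\subset B^*$ has width at least $1$, then $f(K)$ has width greater than $1$.

Its *mesh* is the largest diameter of a frame in $M$.

An *$\varepsilon$-cycle* is a family of disjoint compact sets $A_i$, $i\in\mathbb Z/p$, of diameter less than $\varepsilon$, with $f(A_i)\cap A_j=\emptyset$ for $j\ne i+1$. An ICT set is *$\varepsilon$-tame* if it lies in the interior of the union of an $\varepsilon$-cycle, or in $\operatorname{int}B$ for a trap system of mesh less than $\varepsilon$.

**Lemma 2.** *Global systems, trap systems and cycles persist under small perturbations of $f$. For closed $Y\subset M$, the condition that every ICT set in $Y$ is $\varepsilon$-tame is open.*

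*Proof.* Having a given source is an open condition. For each other requirement, counterexamples for maps $f_n\to f$ would accumulate on a counterexample for $f$. For (T4), take a Hausdorff limit of continua.

Finally, a Hausdorff limit of ICT sets of $f_n$ is an ICT set of $f$. A cycle or trap system containing the limit in its interior then serves for all large $n$. ∎

### 3.2 Switching to a finer system

Fix an asymptotic pseudo-orbit $\xi$ with limit set $\Lambda$.

In a trap system with $\Lambda\subset\operatorname{int}B$, define $a_t$ for large $t$ by $\xi_t\in B_{a_t}$. In a global system, choose $a_t$ with $\xi_t\in\Delta_{a_t}$. In both cases compactness gives $a_t\to a_{t+1}$ for all large $t$. We call this tail of $(a_t)$ the *route* of $\xi$.

Suppose that a compact set $T_{t_0}\subset B_{a_{t_0}}$ blocks $C_{a_{t_0}}$. Define
$$T_{t+1}=f(T_t)\cap B_{a_{t+1}}.\tag{1}$$
By Lemma 1, $T_t$ blocks $C_{a_t}$ for every $t\ge t_0$.

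**Lemma 3 (switching).** *Assume either that the system is a trap system and the route is not eventually periodic, or that the system is global and $\Lambda=M$. Then there is $\eta>0$ with the following property. Let $(a'_t)$ be the route of $\xi$ in any second system of mesh less than $\eta$, with columns $C'_{a'}$. For any $T_{t_0}$ as above, there are arbitrarily large $t$ such that $T_t$ blocks $C'_{a'_t}$.*

*Proof.* We specify $\eta$ in each case below. We may increase $t_0$ freely.

Suppose that for each $t\ge t_0$ some crossing $S_t$ of $C'_{a'_t}$ misses $T_t$. This crossing lies in the $\eta$-ball about $\xi_t$. Lemma 1(2), applied to the second system, gives:

$(*)$ If $a'_t=a'_{t'}$ and $t'-m\ge t_0$, then $S_t$ has a point $z$ with $\operatorname{dist}(f^{-j}z,\xi_{t'-j})<\eta$ for $0\le j\le m$.

We also use the Morse–Hedlund theorem: a sequence that is not eventually periodic has arbitrarily many distinct blocks of a common length.

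*Case 1: the system is a trap system and $\Lambda$ meets a trap.*

Choose $\eta$ so that, for large $t$, the $\eta$-ball about $\xi_t$ lies in $\operatorname{int}B_{a_t}$, has width less than $1$, and is mapped into $B$. Require also that this ball lie in a trap for infinitely many $t$. Fix such a time $s>t_0$.

By the pigeonhole principle there are $m\ge1$ and $t,t'\ge s+m$ with $a'_t=a'_{t'}$ and
$$(a_{t-m},\dots,a_t)\ne(a_{t'-m},\dots,a_{t'}).$$
By $(*)$, the path $S_t$ contains a point $z$ satisfying
$$f^{-j}z\in B_{a_{t-j}}\qquad(0\le j\le t-s),\tag{2}$$
with $f^{s-t}z\in R_{a_s}$. It also contains a point $z'$ that violates (2).

Follow $S_t$ from $z$ towards $z'$, and let $\gamma$ be the longest initial subpath all of whose points satisfy (2). For some $0\le j\le t-s$, the endpoint of $f^{-j}\gamma$ lies on $\partial B$. The choice of $\eta$ excludes $j=0$, and (T1) excludes $0<j<t-s$. Thus $\beta=f^{s-t}\gamma$ joins $R_{a_s}$ to $\partial B_{a_s}$.

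The width of $\gamma$ is less than $1$, and $f^{-j}\gamma\subset B^*$ for $1\le j\le t-s$. By (T4) and induction, $\beta$ has width less than $1$. Hence $\beta$ stays in $C_{a_s}$ and reaches its top or bottom.

It therefore passes through a slab with source $a_{s-1}$. By Lemma 1(1), it meets $T_s$. By (1) and (2), $\gamma$ meets $T_t$. This is a contradiction.

*Case 2: all remaining situations.*

Say that a word $(P_1,\dots,P_m)$ *occurs at time $t$* if, for each $i$, the slab $P_i$ contains the $\eta$-ball about $\xi_{t-m+i}$ and has source $a_{t-m+i-1}$. We claim that for small $\eta$, whatever $t_0$ is, arbitrarily many distinct words of a common length $m$ occur at times $t\ge t_0+m$.

In a trap system, $\Lambda$ now misses the traps. The first part of (T3) gives $|x|<1$ on $\Lambda$. The second part then puts $\Lambda$ in the interiors of the slabs. The claim follows because the route is not eventually periodic.

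In a global system, let $\Lambda_0$ be the compact set of points whose full orbits stay in the slabs. By the definition of a source, $\Lambda_0$ lies in their interiors. By Lemma 1, it realizes every bi-infinite word. Every arrow has two slabs, so $\Lambda_0$ realizes at least $2^m$ words of length $m$. Since $\Lambda=M$, the sequence $\xi$ follows each finite orbit segment arbitrarily closely at arbitrarily late times. This proves the claim.

We order words of equal length that end in the same frame as follows. If the last slabs differ, the word with the higher slab is larger. If they agree, delete that slab and compare the remaining words, reversing the order when the deleted slab has sign $-1$. This is a total order.

By the claim, three distinct words occur at times having the same pair $(a_t,a'_t)$. Let the middle one be $(P_1,\dots,P_m)$, occurring at time $t$. For $0\le i\le m$ put
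$$\Omega_i=\big(H_{a_{t-m+i}}\cap\{|x|\le10\}\big)\setminus T_{t-m+i}.$$
We construct locally constant functions $\sigma_i:\Omega_i\to\{\pm1\}$ equal to $\pm1$ on $\{\pm y>11\}$.

The function $\sigma_0$ exists because $T_{t-m}$ blocks its column. For $i\ge1$, let $\sigma_i$ be $+1$ above $P_i$ and $-1$ below $P_i$. On $P_i\cap\Omega_i$, let it be $\operatorname{sign}(P_i)\,\sigma_{i-1}\circ f^{-1}$. This is defined by (1), and the definitions match along the horizontal faces.

By induction, $\sigma_m$ is $+1$ at any point of $\Omega_m$ whose past follows a larger word. It is $-1$ at any point whose past follows a smaller word. By $(*)$, the connected set $S_t\subset\Omega_m$ contains points of both kinds. This is a contradiction. ∎

**Proposition 4.** *Suppose that $\Lambda$ is $\varepsilon$-tame for every $\varepsilon$, or that $\Lambda=M$ and $f$ has global systems of arbitrarily small mesh. Then $\xi$ is limit traced.*

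*Proof.* Suppose first that, for arbitrarily small $\varepsilon$, the sequence $\xi$ eventually runs periodically through compact sets of diameter less than $\varepsilon$. Let $z$ be an accumulation point of $(\xi_{j!})_j$. For each such $\varepsilon$ and each large $t$, the points $f^tz$ and $\xi_t$ lie in the same one of these sets. So $z$ limit traces $\xi$.

Otherwise there are systems of arbitrarily small mesh to which Lemma 3 applies. Choose a sequence of them with mesh tending to $0$, each of mesh less than the number $\eta$ of its predecessor.

Start with a whole column of the first system and iterate (1). At a time given by Lemma 3, intersect $T_t$ with the current box of the next system, and continue in that system. Repeating this gives nonempty compact sets with
$$T_{t+1}\subset f(T_t),\qquad \max_{z\in T_t}\operatorname{dist}(z,\xi_t)\to0.$$
Any point of the nested intersection $\bigcap_tf^{-t}(T_t)$ limit traces $\xi$. ∎

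## 4. Construction of trap systems

Fix $f_0\in H(M)$ and a fine triangulation. Every perturbation in this section tends to zero with the mesh of the triangulation.

### Step 0. A filtration

Let $t_0,\dots,t_d$ be the barycentric coordinates of the first barycentric subdivision, where $t_j$ is the weight at the barycentre of a $j$-simplex. The components of $\{t_k=\max_jt_j\}$ are the usual *$k$-handles*, one for each $k$-simplex [RS, Chapter 6]. Let $M_k$ be the union of the handles of index at most $k$, and let $M_{-1}=\emptyset$.

The $k$-skeleton $X^k$ lies in $\operatorname{int}M_k$. The dual skeleton $X^k_*=\{t_0=\dots=t_k=0\}$ has dimension $d-k-1$. By (GP), perturb $f_0$ to $f_0'$ with $f_0'(X^k)\cap X^k_*=\emptyset$ for all $k<d$.

Let $\Phi_\lambda$ multiply each $t_j$ by $\lambda^{-j}$ and renormalize. It preserves every simplex. As $\lambda\to\infty$, it pushes compact subsets of $M\setminus X^k_*$ towards $X^k$. So for large $\lambda$, the map $e=\Phi_\lambda f_0'\Phi_\lambda$ satisfies
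$$e(M_k)\subset\operatorname{int}M_k\qquad\text{for all }k.\tag{3}$$

Fix $1\le k\le d-1$. Regard the $k$-handles as PL frames $H_a$, with $x=(u,v)\in\mathbb R^k\times\mathbb R^{d-1-k}$ and $H_a\cap M_{k-1}=\{|u|=12\}$. When $k=d-1$ there is no coordinate $v$. By (3), we can reparametrize so that
$$e(M_k)\cap H_a\subset\{|v|<1,\ |y|<1\},\tag{4}$$
$$e(H_a\cap\{|u|\ge1\})\subset\operatorname{int}M_{k-1}.\tag{5}$$

We will compose $e$ on both sides with homeomorphisms supported in the $k$-handles. Those on the right preserve $u$. Hence (3) and (5) persist, and the constructions for different $k$ do not interfere.

Define the *sheets* $\Sigma_a=B_a\cap\{y=0\}$ and $\Sigma=\bigcup\Sigma_a$. In $H_b$ put
$$G_b=\{|u|<4,\ |v|<3,\ |y|<4\},\qquad I_b^\pm=\{0\}\times\pm[2,11].$$
Write $a\prec b$ if $e(\Sigma_a)$ meets $G_b$.

### Step 1. Making the sheets cross the axes

We modify $e$ to a homeomorphism $e_1$ with these properties:

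1. $e_1(M_k)\cap H_b\subset\{|v|<3,|y|<3\}$. If $a\not\prec b$, then $e_1(\Sigma_a)\cap H_b\subset\{|u|\ge4\}$.
2. $e_1(\Sigma)$ meets the segments $I_b^\pm$ in finitely many points $e_1(p_i)$, all with $2<|y|<3$. At each $p_i$ the preimage of the segment passes from one side of $\Sigma$ to the other, and $|x(p_i)|<1$.
3. If $a\prec b$, then $e_1(\Sigma_a)$ meets both $I_b^+$ and $I_b^-$.

First apply (D) in $G_b\cap\{\pm y>1\}$ to make $e^{-1}$ piecewise linear near $\{0\}\times\pm[2,3]$. By (4), this does not change $e$ on $M_k$.

The connected open set $e^{-1}(G_b\cap\{|y|<3\})$ meets every $\Sigma_a$ with $a\prec b$. By a PL homeomorphism compactly supported in this set, move short pieces of each arc $e^{-1}(I_b^\pm)$ across each such sheet. Then put the arcs in PL general position with respect to $\Sigma$. This amounts to composing $e$ on the left with a homeomorphism supported in $G_b\cap\{|y|<3\}$.

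By (5), the crossing points satisfy $|u|<1$. Composing on the right with a homeomorphism of $B$ that is supported in $\operatorname{int}B$ and changes only $v$, we also obtain $|v|<1$.

### Step 2. The slabs

Choose disjoint closed cubes in $\Sigma\cap\{|x|<1\}$, centred at the $p_i$ and of width less than $1$. Let $\Sigma^\circ$ be $\Sigma$ with the concentric open cubes of half the size removed.

A continuum in $B$ of width at least $1$ has a point that projects outside the larger cubes. So there is $\eta_0>0$ such that every such continuum has a subcontinuum of width at least $\eta_0$ that projects into $\Sigma^\circ$.

Choose small disjoint compact intervals $J_i\subset\pm(2,3)$ around the heights of the points $e_1(p_i)$. Then choose $\rho>0$ so small that:

- $e_1^{-1}(\{|x|\le\rho\}\times J_i)$ lies in $\{|x|<1,|y|<1\}$ in the frame of $p_i$, with its two end faces on opposite sides of $\Sigma$;
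- $e_1(\Sigma)\cap\{|x|\le\rho,|y|\ge2\}$ lies in the sets $\{|x|\le\rho\}\times\operatorname{int}J_i$;
- $e_1(\Sigma^\circ)$ misses $\{|x|\le2\rho,\ |y|\ge2-\rho\}$.

Let $\ell$ be an odd increasing homeomorphism of $[-12,12]$ that is supported in $\{2-\rho<|y|<11\}$ and maps $[2,3]$ onto $[9,10]$. Let $c(x)\in[0,1]$ be continuous, equal to $1$ for $|x|\le\rho$ and to $0$ for $|x|\ge2\rho$. Put
$$\varphi_1(x,y)=\big(x,\ (1-c(x))y+c(x)\ell(y)\big).$$
Let $\varphi_2$ be a homeomorphism that changes only $x$, is supported in $\{|x|<11,\ 4<|y|<11\}$, and equals $(10x/\rho,y)$ on $\{|x|\le\rho,\ 9\le|y|\le10\}$.

Put $e_2=\varphi_2\varphi_1e_1$. Our slabs are $P_i=\{|x|\le10\}\times\ell(J_i)$, in the frame containing $e_1(p_i)$.

We have $e_2=e_1$ on $\Sigma^\circ$, and also on $\Sigma_a\cap e_1^{-1}(H_b)$ when $a\not\prec b$. Moreover, $e_2(\Sigma)\cap\{|x|\le10,|y|\ge9\}$ lies in the slabs and misses their horizontal faces. By compactness there is $y_0\in(4,9)$ such that the rest of $e_2(\Sigma)\cap\{|x|\le10\}$ lies in $\{|y|<y_0\}$.

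Define $W_b=\{|x|\le3,\ |y|\le y_0\}\subset R_b$ and $W=\bigcup W_b$.

### Step 3. Removing vertical segments

The set $Z=e_2(\Sigma^\circ)\cap H_b\cap\{|u|\le7/2\}$ is a compact nowhere dense subset of $G_b$.

For $r>0$ there is a locally finite family of disjoint cubes of side $2r$ whose concentric closed cubes of side $r$ meet every vertical segment of length $3^dr$. To see this, number the residue classes of $m\in\mathbb Z^{d-1}$ modulo $3$ by $n(m)\in\mathbb Z/3^{d-1}$. Take the centres $(rm,3rj)$ with $j\equiv n(m)$.

In each cube that meets $Z$, push $Z$ off the inner cube by a homeomorphism supported in the outer cube. This is possible because $Z$ is nowhere dense. Do this in every frame and call the result $\theta$. For small $r$, it is supported in $\bigcup G_b$. It moves points by at most $2r$, and $\theta(Z)$ contains no vertical segment of length $3^dr$.

Continua $K\subset\Sigma^\circ$ of width at least $\eta_0$ have $e_2$-images of diameter bounded below. So, if $r$ is small and $\theta e_2(K)\subset H_b\cap\{|u|\le3\}$, then $\theta e_2(K)$ has positive width. By compactness there is $\eta>0$, with $1/\eta$ an integer, such that for all these continua
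$$\operatorname{width}\theta e_2(K)>3\eta.\tag{6}$$

### Step 4. Pleating

There is a homeomorphism $\Pi$, supported in the traps and changing $x$ by at most $2$, with the following property:

$(\dagger)$ If a coordinate $x_i$ varies by at least $\eta$ on a continuum $K\subset W$, then $x_i$ varies by more than $3$ on $\Pi(K)$.

To construct it, take $N>4\pi/\eta$. Let $\beta$ be the piecewise linear function equal to $1$ on $[0,5]$ and to $0$ on $[8,\infty)$. Let $h_i$ add $2\beta(|x|)\beta(|y|)\sin(2Ny)$ to the coordinate $x_i$. This is a homeomorphism, because the added term is $\frac23$-Lipschitz in $x_i$.

Let $q_i$ be a homeomorphism, supported in the trap and changing only $y$, that sends $\{|x|\le5,|y|\le y_0\}$ into a thin neighbourhood of the graph $y=x_i/2$. Put
$$\Pi=h_{d-1}q_{d-1}\cdots h_1q_1.$$
If the neighbourhoods are thin enough, then on $W$ each $x_i\circ\Pi$ is within $1/10$ of $x_i+2\sin(Nx_i)$. This gives $(\dagger)$.

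### Step 5. Tiles and flattening

Let $E_b$ be the union of $H_b\cap\{|u|\le3\}$ and the slabs of $H_b$. Define $E'_b$ in the same way, using $\{|x|\le3\}$. Put $E=\bigcup E_b$ and $E'=\bigcup E'_b$.

Divide each $H_b$ into closed balls with disjoint interiors, called *tiles*. The *special* tiles are the slabs and the sets $Q\times[-y_0,y_0]\subset W_b$, where $Q$ is a cube of the grid $\eta\mathbb Z^{d-1}$. The other tiles are simplices, chosen so that $B_b$, $E_b$ and $E'_b$ are unions of tiles. Each $0$-handle and each $d$-handle is also a tile.

A homeomorphism is *admissible* if it preserves every tile and fixes the tile's boundary pointwise.

Let $s_\tau$ be a homeomorphism, supported in the interiors of the frames and changing only $y$, that equals $(x,\tau y)$ on $B$. Put $g=\theta e_2s_\tau$. As $\tau\to0$, the restriction $g|_B$ converges uniformly to $(x,y)\mapsto\theta e_2(x,0)$. By Steps 1–3 and compactness, the following hold for small $\tau$.

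- **(a)** For $g$, the slab $P_i$ has as its source the frame containing $p_i$. If $g(B_a)$ meets $E_b$, then $a\prec b$, and hence $a\to b$.
- **(b)** If $z\in B$ projects into $\Sigma^\circ$ and $gz\in E$, then $gz\in W$. This applies in particular when $|x(z)|\ge1$.
- **(c)** Each point of $g(B)\cap E'$ lies in $W$, or in a slab and off its horizontal faces.
- **(d)** If a continuum $K\subset B$ has width at least $1$ and $g(K)\subset E$, then $g(K)\cap W$ contains a continuum of width greater than $3\eta$.
- **(e)** No special tile is contained in $g(B)$.

For (b), note that $\theta e_2(\Sigma^\circ)\cap H_b\subset\{|v|<3,|y|<4\}$. For (d), pass to the subcontinuum given by Step 2 and use (b) and (6). For (e), note that $\theta e_2(\Sigma)$ is nowhere dense.

Carry out these steps for every $1\le k\le d-1$, and keep the names $g$ and $\Pi$ for the resulting maps.

**Proposition 5.** *Suppose that all handles have diameter less than $\varepsilon$, and let $\psi$ be admissible. Then every ICT set of $f=\Pi\psi g$ is $\varepsilon$-tame. The cycle or trap system can be taken to consist of handles.*

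*Proof.* The map $f$ satisfies (3) and (5). By (3), each ICT set lies in $\operatorname{int}M_k\setminus M_{k-1}$ for some $k$.

The map $f$ sends each $0$-handle into a single $0$-handle, and $f^{-1}$ sends each $d$-handle into a single $d$-handle. So for $k=0$ or $k=d$, the handles meeting the ICT set form an $\varepsilon$-cycle.

Let $1\le k\le d-1$. The slabs keep their sources, because $\Pi\psi$ preserves them and fixes their boundaries.

Suppose that $z$, $fz$ and $f^2z$ lie in $k$-handles. By (5), $|u(fz)|<1$. Thus $|u(\psi gz)|<3$, and so $gz\in E$. We have $g(M_k)\cap E\subset\operatorname{int}B$, by (4) and because the modifications on the left in Steps 1–3 are supported in $\operatorname{int}B$. Therefore
$$gz\in E\quad\text{and}\quad fz\in\operatorname{int}B.\tag{7}$$
This proves (T1), and shows that invariant sets in the $k$-handles lie in $\operatorname{int}B$. Together with (a), it proves (T2).

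For (T3), let $z\in B^*$. If $|x(z)|\ge1$, then (b) gives $fz\in\Pi(W)$, which lies in the traps. If $|x(fz)|\le1$, then $gz\in E'$. By (c), $fz$ lies in $\Pi(W)$ or in the interior of a slab.

For (T4), use (d) to find a continuum in $g(K)\cap W$ of width greater than $3\eta$. Its image under $\psi$ lies in $W$ and has width greater than $\eta$. Now apply $(\dagger)$. ∎

**Proof of Theorem A for $H(M)$.** Take $\psi=\mathrm{id}$ in Proposition 5. With Lemma 2, this shows that the homeomorphisms all of whose ICT sets are $1/n$-tame form an open dense set. Intersect over $n$ and apply Proposition 4. ∎

## 5. The volume-preserving case

The maps of §4 have attractors, so they cannot preserve volume. We will break the filtration inside one small ball and use the freedom in $\psi$ to produce an invariant good measure.

The first lemma is essentially the construction of [GL].

**Lemma 6.** *For each $\varepsilon$, having a global system of mesh less than $\varepsilon$ is an open and dense condition in $H_\mu(M)$.*

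*Proof.* Openness is in Lemma 2. For density, take a fine triangulation. If $f(\Delta_a)$ meets $\Delta_b$, an arbitrarily small volume-preserving perturbation makes their interiors meet. After finitely many such perturbations,
$$U_{ab}=\operatorname{int}\Delta_a\cap f^{-1}(\operatorname{int}\Delta_b)$$
is nonempty whenever $f(\Delta_a)\cap\Delta_b\ne\emptyset$.

Choose frames $H_a\subset\operatorname{int}\Delta_a$ in which $\mu$ has constant density. For each pair with $U_{ab}\ne\emptyset$, choose an upper and a lower slab in $H_b$. For each of these slabs choose a tube $Q\times[-11.5,11.5]\subset H_a$, where $Q$ is a cube in $\{|x|<1\}$. Take the slabs pairwise disjoint, the tubes pairwise disjoint, and all of them of the same small volume.

By (D) there are $h,h'\in H_\mu(M)$, supported in the interiors of the simplices, such that $h$ moves each tube into its set $U_{ab}$, and $h'fh$ maps the tube affinely onto its slab with the ends going to the horizontal faces. Then $h'fh$ is close to $f$ and has a global system. ∎

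**Lemma 7.** *For each $\kappa>0$ there is a weak-$*$ neighbourhood $\mathcal N$ of $\mu$ with the following property. If $\nu\in\mathcal N$ is good and absolutely continuous, then $h_*\nu=\mu$ for a homeomorphism $h$ within $\kappa$ of the identity.*

*Proof.* Fix a triangulation of mesh less than $\kappa/4$. If $\mathcal N$ is small, all the numbers $\nu(\Delta)-\mu(\Delta)$ are small. By (OU) in each simplex, make $\nu$ a constant multiple of $\mu$ there.

Choose a spanning tree of the dual graph, and disjoint small balls centred in the corresponding faces. Pushing a face inside its ball transfers any prescribed small mass between the two adjacent simplices. Use these transfers to give each $\Delta$ mass $\mu(\Delta)$. Then apply (OU) in each simplex again. ∎

**Proposition 8.** *Let $O\ne\emptyset$ be open and let $\varepsilon>0$. The maps in $H_\mu(M)$ all of whose ICT sets in $M\setminus O$ are $\varepsilon$-tame form an open dense set.*

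*Proof.* Only density remains to be shown. Choose $o\in O$ and a small $\kappa<\varepsilon/3$ such that the $3\kappa$-ball about $o$ lies in $O$. Take $\mathcal N$ from Lemma 7.

By (OU) and Lemma 6, it suffices to approximate an ergodic $f_0$ that has a global system of very small mesh $\delta_0$. We take $\delta_0$ so small that $\mathcal N$ contains the Wasserstein ball of radius $3\delta_0$ about $\mu$.

*The model.* Apply §4 with a much finer triangulation. Let $\Delta_0$ be a $d$-simplex containing $o$. Let $O'$ be the union of the handles of $\Delta_0$ and of all its faces. This is a regular neighbourhood of $\Delta_0$, hence a small ball.

We make one addition to Step 0. Since $f_0$ is transitive, we can assign to each vertex $p$ a vertex $n(p)$ near $f_0(p)$ so that every orbit of $n$ reaches a vertex of $\Delta_0$. For this, follow shortest pseudo-orbits through vertices. Similarly, assign to each $d$-simplex $\Delta$ a $d$-simplex $m(\Delta)$ near $f_0^{-1}(\Delta)$ so that every orbit of $m$ reaches $\Delta_0$. The errors tend to $0$ with the mesh.

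By (P), arrange that $f_0'$ sends each $p$ into the interior of the handle of $n(p)$, and that $(f_0')^{-1}$ sends the barycentre of each $\Delta$ into the interior of the handle of $m(\Delta)$. For large $\lambda$, the resulting map $F=\Pi g$ moves the $0$-handles according to $n$, and $F^{-1}$ moves the $d$-handles according to $m$. The global system of $f_0$ persists for $F$.

Replace the tiles by their images under $\Pi$, and merge the tiles inside $O'$ into the single tile $O'$. Draw an edge from $Q$ to $Q'$ if $F(\operatorname{int}Q)$ meets $\operatorname{int}Q'$.

*This graph is strongly connected.* Call a point *regular* if its full orbit avoids the boundaries of all tiles and handles. Regular points are dense.

Let $1\le k\le d-1$. An orbit segment $z_0,\dots,z_4$ of $F$ in the $k$-handles meets $\Pi(W)$ or a slab. Indeed, (7) gives $z_1,z_2\in B$ and $gz_2\in E$. If $|x(z_2)|\ge1$, apply (b) to $z_2$. Otherwise apply (c) to $z_1$.

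Suppose that a nonempty family of tiles is closed under successors and omits $O'$. Its union $A$ satisfies $F(A)\subset A$. Choose a regular point of $A$ in a handle of least possible index $k$. By (3), its forward orbit stays in the $k$-handles.

If $k=0$ or $k=d$, this orbit eventually follows a cycle of $n$ or $m$. It therefore enters $O'$, which is impossible. Otherwise the orbit enters a special tile, which must belong to the family. By $(\dagger)$ or the shape of a slab, that tile contains regular points with $|u|>1$. Their images lie in $A\cap\operatorname{int}M_{k-1}$, contradicting the choice of $k$.

Now suppose that a nonempty family is closed under predecessors and omits $O'$. Among its regular points, consider those in handles of the greatest possible index $k$. Their backward orbits stay in the $k$-handles. The cases $k=0$ and $k=d$ are impossible as before. Otherwise the family contains a special tile in a $k$-handle. By (7), every regular point of that tile lies in $F(B)$. This contradicts (e).

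Thus every tile leads to $O'$ and can be reached from $O'$.

*An invariant measure.* Take a closed walk that uses every edge, and let $w_{QQ'}>0$ be its edge frequencies. Define
$$\nu=\sum w_{QQ'}\,\mu\big(\,\cdot\mid\operatorname{int}Q\cap F^{-1}(\operatorname{int}Q')\big).$$
The measures $\nu$ and $F_*\nu$ are good, vanish on tile boundaries, and give the same mass to each tile. By (OU) there is a homeomorphism $\tilde\psi$, preserving the tiles and fixing their boundaries, such that $f_1=\tilde\psi F$ preserves $\nu$.

We can arrange that $\nu\in\mathcal N$. Take a $\mu$-equidistributed orbit of $f_0$. By Lemma 1, $F$ has arbitrarily long orbit segments that pass through the interiors of the same simplices of the global system. Move the initial point slightly to make it regular. Complete its itinerary through the tiles to a closed walk using every edge, by adding a bounded number of steps. For a long segment, the resulting $\nu$ is within $3\delta_0$ of $\mu$.

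Lemma 7 now gives $f=hf_1h^{-1}\in H_\mu(M)$. It is close to the original map when $\kappa$ and the meshes are small.

*Tameness.* An ICT set of $f$ in $M\setminus O$ has the form $h(\Lambda)$, where $\Lambda$ is an ICT set of $f_1$ that avoids the $2\kappa$-ball about $o$.

Replace $\tilde\psi$ by the identity on $O'$. This gives a map $f_2=\Pi\psi g$ with $\psi$ admissible. If the triangulation is fine enough, every handle meeting $\Lambda$ avoids $O'$, and so does its image. Hence $f_1^{\pm1}=f_2^{\pm1}$ on these handles.

Apply Proposition 5 to $f_2$ and $\Lambda$. Discard the handles that miss $\Lambda$, together with the slabs they contain or are sources of. What remains is a cycle or trap system for $f_1$. Its image under $h$ shows that $h(\Lambda)$ is $\varepsilon$-tame. ∎

**Proof of Theorem A for $H_\mu(M)$.** Intersect the open dense sets of Lemma 6 and Proposition 8, with $\varepsilon=1/n$ and with $O$ running through a countable base. For a map in the intersection, Proposition 4 applies to every asymptotic pseudo-orbit. Its first hypothesis holds if $\Lambda\ne M$, and its second holds if $\Lambda=M$. ∎

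## 6. Continuous maps: proof of Theorem B

Take a smooth triangulation. Let $X$ be its $(d-1)$-skeleton, and let $\Delta,\Delta'$ denote $d$-simplices. Call $g\in C(M)$ a *Markov model* if there is a relation $\Delta\to\Delta'$ such that:

- **(M1)** $g(\Delta)=\bigcup_{\Delta\to\Delta'}\Delta'$.
- **(M2)** For each arrow, $g$ maps some closed ball $D_{\Delta\Delta'}\subset\Delta\setminus X$ homeomorphically onto $\Delta'$.
- **(M3)** $X\cap g^{-1}X\cap\dots\cap g^{-d}X=\emptyset$.

**Lemma 9.** *Markov models of arbitrarily small mesh are dense in $C(M)$ and in $C_\mu(M)$.*

*Proof.* Fix $f_0$ and a fine triangulation. In the case of $C(M)$, let $Y^0_\Delta$ be the union of the simplices that meet $f_0(\Delta)$. In the case of $C_\mu(M)$, let it be the union of those $\Delta'$ with
$$w^0_{\Delta\Delta'}:=\mu(\Delta\cap f_0^{-1}\Delta')>0.$$
In both cases $Y_\Delta^0$ is connected and contains $f_0(\Delta)$.

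Put $\Delta\to\Delta'$ if $\Delta'$ meets $Y^0_\Delta$, and let $Y_\Delta$ be the union of these $\Delta'$. This set has small diameter. Its interior in $M$ is connected and contains $f_0(\Delta)$.

*Condition (M3).* Approximate $f_0$ by a smooth map into $M\setminus\partial M$. A failure of (M3) gives either an orbit segment of $d+1$ distinct points in $X$, or a periodic orbit in $X$ of period $j\le d$. These configurations have expected dimensions at most $(d+1)(d-1)-d^2$ and $j(d-1)-jd$, both negative. The multijet transversality theorem therefore gives (M3) after a small perturbation.

Condition (M3) is open and depends only on the restriction to $X$. So we obtain a map $g$ that satisfies (M3), sends each $\Delta$ into $U_\Delta=\operatorname{int}Y_\Delta\setminus\partial M$, and is PL and nondegenerate, meaning injective on each simplex of a subdivision.

*Conditions (M1) and (M2).* For each arrow choose a small simplex in $\Delta\setminus X$ on which $g$ is affine. Choose these simplices disjoint, and take smaller concentric simplices $D\subset D'$ inside each.

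Redefine $g$ to map $D$ affinely onto $\Delta'$, and to fold $D'\setminus D$ back onto a collar of the boundary inside $\Delta'$. Both boundary spheres of the remaining shell are null-homotopic in the connected open set $U_\Delta$. By general position, $g$ extends over that shell as a nondegenerate PL map into $U_\Delta$. This gives a Markov model close to $f_0$.

*The measure.* Suppose that $f_0$ preserves $\mu$. Let $p$ be a Markov matrix on the simplices that is reversible for the weights $\mu(\Delta)$ and positive exactly on intersecting pairs. Then $w^0p$ is positive exactly on the arrows. Its row sums are $\mu(\Delta)$ and its column sums are $\mu(\Delta')$.

Any two intersecting simplices have a common predecessor, so the bipartite graph of arrows is connected. Hence all nearby row and column sums with equal totals are also realized by positive weights on the arrows.

Since $g$ is nondegenerate, $g_*\mu$ has bounded density. For small $c>0$, the measure $\mu'=\mu-c\,g_*\mu$ is therefore positive. Choose positive weights $w_{\Delta\Delta'}$ with row sums $(1-c)\mu(\Delta)$ and column sums $\mu'(\Delta')$.

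Let $\nu_{\Delta\Delta'}$ be the probability measure on $D_{\Delta\Delta'}$ that $g$ sends to $\mu'(\,\cdot\mid\Delta')$. Put
$$\nu=c\mu+\sum w_{\Delta\Delta'}\nu_{\Delta\Delta'}.$$
Then $g_*\nu=\mu$, and $\nu$ restricts to a good measure of mass $\mu(\Delta)$ on each $\Delta$. By (OU), $\nu=\psi_*\mu$ for a homeomorphism $\psi$ that fixes $X$ and preserves each simplex. The map $g\psi$ is a Markov model in $C_\mu(M)$ close to $f_0$. ∎

Let $g$ be a Markov model of mesh $\varepsilon$. By (M3) there is $r\in(0,\varepsilon)$ such that every segment $z,gz,\dots,g^dz$ has a point at distance greater than $3r$ from $X$. Put
$$K_\Delta=\{z\in\Delta:\operatorname{dist}(z,X)\ge r\},$$
and decrease $r$ so that $D_{\Delta\Delta'}\subset K_\Delta$ for all arrows.

**Lemma 10.** *There is $\delta>0$ such that the following holds for all $f$ near $g$. For every $\delta$-pseudo-orbit $\xi$ of $f$ there are simplices $\Delta_t$ such that $f(K_{\Delta_t})\supset K_{\Delta_{t+1}}$ and $\Delta_t$ lies in the $2\varepsilon$-ball about $\xi_t$. Moreover, $K_{\Delta_t}$ contains the $r$-ball about $\xi_t$ for infinitely many $t$.*

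*Proof.* By (M2) and stability of degree, $f(K_\Delta)\supset K_{\Delta'}$ for every arrow when $f$ is near $g$. We may also assume that $\operatorname{dist}(\xi_{t+i},g^i\xi_t)<r$ for $i\le d+1$.

Suppose that $\xi_t\in\Delta_t$. Choose $1\le j\le d+1$ with $\operatorname{dist}(g^j\xi_t,X)>3r$. By (M1) there is a path $\Delta_t\to\dots\to\Delta_{t+j}$ with $g^i\xi_t\in\Delta_{t+i}$. The $r$-ball about $\xi_{t+j}$ lies in $K_{\Delta_{t+j}}$. We can therefore repeat the construction from time $t+j$. ∎

By Lemma 9, a generic $f$ in either space satisfies the conclusion of Lemma 10 for a sequence of models with constants $\varepsilon_n\to0$, $r_n$ and $\delta_n$. Pass to a subsequence with $2\varepsilon_{n+1}<r_n$.

Let $\xi$ be a $\delta_n$-pseudo-orbit, and let $K_t$ be the sets that Lemma 10 gives at level $n$. Then $\bigcap f^{-t}K_t$ is nonempty, and its points $2\varepsilon_n$-trace $\xi$.

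If $\xi$ is also asymptotic, a tail of it has such sets at level $n+1$. Choose a later time at which the set of level $n$ contains the $r_n$-ball about $\xi_t$. That set then contains the set of level $n+1$. So we can switch levels at that time and keep $f(K_t)\supset K_{t+1}$.

Continue through all the levels. A point of the resulting intersection both $2\varepsilon_n$-traces and limit traces $\xi$. This proves Theorem B. ∎

## 7. Proof of Theorem C

Let $L(x,y)=(\lambda Jx,\,3y/4)$, where $\lambda^{d-1}=4/3$ and $J$ is the identity or a coordinate reflection.

Close up a recurrent orbit and apply (D). This shows that a dense set of maps in $H_\mu(M)$ have a chart and a period $p$ such that the $p$-th iterate equals $L$ on $[-2,2]^d$, and the first $p$ images of this cube, starting with the cube itself, are disjoint.

Let $\mathcal U$ be a small neighbourhood of such a map. The union of these neighbourhoods is open and dense, so it suffices to show that s-limit shadowing is meagre in $\mathcal U$. We find one $\varepsilon$ for which the defining condition fails, for each $\delta$, on an open dense subset of $\mathcal U$.

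*A region that orbits cannot leave upwards.* Let $f\in\mathcal U$, $F=f^p$ and $N=[-1,1]^d$. Divide $N$ into closed cubical cells of side $1/n$, with $n$ large and even. Put $N^-=N\cap\{y\le-1/2\}$.

Let $K$ be the smallest union of cells that contains $N^-$ and every cell meeting $F(K)$. Let $K'$ be the union of the other cells. Since $F$ is close to $L$,
$$F(K)\cap K'=\emptyset,\qquad N\cap\{y\le-2/5\}\subset K\subset\{y<0.9\}.\tag{8}$$

*A periodic orbit just outside it.* Call a cell of $K'$ *outer* if it touches $K$. An outer cell $Q$ touches a cell $\hat Q$ of $K$ that is not in $N^-$. So $\hat Q$ meets $F(K)$.

Follow a path in $Q\cup\hat Q$ from $Q$ to its first point $F(z)$ in $F(K)$. Then $z\in\operatorname{int}N$. Indeed, the lateral boundary of $N$ is mapped outside $N$, the bottom is mapped into $\{y<-0.7\}$, and the top misses $K$. Points slightly earlier on the path therefore have preimages in an outer cell $Q'$.

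Thus $Q$ has a connected open neighbourhood $U_Q$, within distance $2/n$ of $Q$, that misses $F(K)$ and meets $F(\operatorname{int}Q')$.

The assignment $Q\mapsto Q'$ has a cycle. So there are distinct outer cells $Q_i$, $i\in\mathbb Z/m$, and points $z_i\in\operatorname{int}Q_i$ with $F(z_i)\in U_{Q_{i+1}}$. After an arbitrarily small move of the points $F(z_i)$, these $2m$ points are distinct.

Move each $F(z_i)$ to $z_{i+1}$ by a volume-preserving homeomorphism that is supported in $U_{Q_{i+1}}$ and fixes the other marked points. Compose these in $10^d$ groups, according to the position of the cell modulo $10$. Within a group the supports are disjoint, so the composition $h$ is $O(1/n)$-close to the identity.

The return map of $hf$ agrees with $F$ on $K$, and has a periodic orbit in the interiors of the outer cells. By (D), a further arbitrarily small perturbation makes this orbit a linear saddle. It then has nonzero index and persists under perturbation. So does (8). We use $F$ for the return map of any map in the resulting open set, and $q$ for a point of this periodic orbit.

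*The pseudo-orbit.* By minimality of $K$, there is a pseudo-orbit
$$w_0,\dots,w_l,\ q,\ Fq,\ F^2q,\dots$$
of $F$, with jumps $O(1/n)$, such that $-0.7<y(w_0)\le-1/2$. To obtain it, follow a shortest chain of cells from $N^-$ to a cell of $K$ touching the cell of $q$.

Each of its points has $|y|<0.95$ and is mapped into or very near $N$. So their distance from $\partial N$ is bounded below, independently of $n$ and of the map. Choose $\varepsilon$ below this bound, and small enough that (8) puts the $\varepsilon$-ball about $w_0$ in $K$.

Inserting the intermediate iterates gives an asymptotic $\delta$-pseudo-orbit when $n$ is large. A point that $\varepsilon$-traces it starts in $K$, and its $F$-orbit stays in $N$. By (8), that orbit stays in $K$. It cannot approach the periodic orbit of $q$, which is disjoint from $K$. This proves Theorem C. ∎
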